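\documentclass[runningheads,envcountsect,envcountsame]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{xspace}
\usepackage{hyperref}

\spnewtheorem{RULE}{Reduction Rule}{\bfseries}{\upshape}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\cP{\mathcal{P}}
\newcommand\cO{\mathcal{O}}
\newcommand{\YES}{\textsc{Yes}\xspace}
\newcommand{\NO}{\textsc{No}\xspace}
\newcommand{\FVS}{\textsc{Feedback Vertex Set}\xspace}
\newcommand{\SFVS}{\textsc{Subset Feedback Vertex Set}\xspace}
\newcommand{\BPBVD}{\textsc{Bounded $\mathcal{P}$-Block Vertex Deletion}\xspace}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Vertex deletion to graphs with small blocks\\ by counting degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Vertex deletion to graphs with small blocks}
\institute{}

\begin{document}

\maketitle

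\begin{abstract}
In \BPBVD, one must delete at most $k$ vertices from an $n$-vertex graph so that every remaining block with an edge belongs to $\cP$ and has at most $d$ vertices. For every non-degenerate block-hereditary class $\cP$ with a polynomial-time membership test, Bonnet, Brettell, Kwon, and Marx gave a $2^{\cO(k\log d)}n^{\cO(1)}$-time algorithm and a kernel with $\cO(k^2d^7)$ vertices. We derive both results from three reduction rules and one counting lemma. The only tools are block decomposition and bipartite matching. The argument also reduces the kernel to $16k^2d^3+k$ vertices.
\end{abstract}

\section{Introduction}

Many graph problems ask for a small set of vertices whose removal leaves a graph of a prescribed kind. In \FVS, what is left must be a forest, that is, a graph in which no block has more than two vertices. Bonnet, Brettell, Kwon, and Marx~\cite{BBKM} studied the generalization in which larger blocks are allowed, provided that they come from a fixed class $\cP$.

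They call $\cP$ \emph{block-hereditary} if it contains every block with an edge of every induced subgraph of each of its members, and \emph{non-degenerate} if some member has an edge. One example is the class of complete graphs. Another consists of the cycles and $K_2$.

\medskip
\noindent
\fbox{\parbox{0.97\linewidth}{%
\BPBVD \hfill \textbf{Parameter:} $d$, $k$\\
\textbf{Input:} A graph $G$ and integers $d\ge2$ and $k\ge0$.\\
\textbf{Question:} Can at most $k$ vertices be deleted from $G$ so that all blocks with an edge in the resulting graph lie in $\cP$ and have at most $d$ vertices?}}
\medskip

\noindent
The assumption $d\ge2$ is also made in~\cite{BBKM}; the case $d=1$ is \textsc{Vertex Cover}.

\paragraph{\bf Related Work.}
The main theorem of~\cite{BBKM} gives a $2^{\cO(k\log d)}n^{\cO(1)}$-time algorithm and a kernel with $\cO(k^2d^7)$ vertices. The algorithm there finds and branches on small obstructions, decomposes the remaining graph into clusters, and then calls Wahlstr\"om's algorithm for \SFVS~\cite{Wah}. The kernel builds on the same clustering. It also uses the $8$-approximation for \SFVS~\cite{ENZ}, a packing-or-covering result for trees, the expansion lemma, and seven reduction rules. The same authors later considered graphs of bounded treewidth~\cite{BBKM2}. We know of no other proof of their theorem.

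Several of our ingredients have a history. Becker, Bar-Yehuda, and Geiger~\cite{BBG} used the fact that, in a reduced graph, a feedback vertex set meets a constant fraction of the edges. Fomin, Lokshtanov, Misra, and Saurabh~\cite{FLMS} extended this to other deletion problems by protrusion replacement, and obtained deterministic algorithms by branching on the degree sequence; see also Cao~\cite{Cao}. Our algorithm follows this approach, with polynomial control of the dependence on $d$.

Our kernel, like that of~\cite{BBKM}, follows Thomass\'e's plan~\cite{Tho} of lowering large degrees with a separator and an expansion. The separator comes from a maximal forest of bounded degree. Related maximal subgraphs appear in~\cite{Sim,BGNR}, in the ``frames'' of Bruhn, Heinlein, and Joos~\cite{BHJ}, and in~\cite{BBKM} itself. F\"urer and Raghavachari~\cite{FR} also use the high-degree vertices of a tree as a separator.

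\paragraph{\bf Our Contribution.}
We give a short, self-contained proof of the main theorem of~\cite{BBKM}, with a smaller kernel.

\begin{theorem}\label{thm:main}
For every non-degenerate block-hereditary class $\cP$ that can be recognized in polynomial time, \BPBVD has
\begin{enumerate}[\rm (i)]
\item a deterministic algorithm with running time $2^{\cO(k\log d)}n^{\cO(1)}$, and
\item a kernel with at most $16k^2d^3+k$ vertices.
\end{enumerate}
\end{theorem}

Two changes make the proof short. First, we shorten chains of blocks directly in $G$, without an approximate solution. After that, the degree sum of any solution controls the size of $G$. This one fact gives~(i), and it reduces~(ii) to bounding the maximum degree. Clustering and both algorithms for \SFVS are then unnecessary.

Second, to treat a vertex $v$ of large degree, we greedily grow a single forest through all its neighbors and compare it with a hypothetical solution that avoids $v$. We then delete either $v$ or some edges at $v$. No obstructions are packed and no gadgets are added.

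The general bound $\cO(k^2d^3)$ matches the best of the three bounds that~\cite{BBKM} states for special classes $\cP$. On the other hand, our running time is $(44d^2)^kn^{\cO(1)}$, whereas the base of the exponential in~\cite{BBKM} is linear in $d$.

Section~\ref{sec:prelim} collects four elementary facts. Section~\ref{sec:pieces} proves the counting lemma and Theorem~\ref{thm:main}(i), and Section~\ref{sec:kernel} proves Theorem~\ref{thm:main}(ii).

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. For $C\subseteq V(G)$, let $N(C)$ be the set of vertices outside $C$ with a neighbor in $C$, let $N[C]:=C\cup N(C)$, and let $\deg(C):=\sum_{v\in C}\deg(v)$. These always refer to the graph named $G$. We identify a connected component with its vertex set.

A \emph{block} is a maximal connected subgraph that has no cut vertex of its own. The \emph{block forest} of a graph has a node for each block and for each cut vertex, and joins each cut vertex to the blocks containing it. It can be computed in linear time~\cite{HT}.

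Fix $\cP$ as in Theorem~\ref{thm:main}, and $d\ge2$. A graph is \emph{good} if each of its blocks with an edge lies in $\cP$ and has at most $d$ vertices. This can be tested in polynomial time. A \emph{deletion set} of $G$ is a set $S$ such that $G-S$ is good, and a \emph{solution} is a deletion set of size at most $k$. A reduction rule is \emph{safe} if it preserves the answer.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[\rm (a)]
\item Paths are good, and so are induced subgraphs of good graphs.
\item The union of two good graphs with at most one common vertex is good.
\item If $H$ is good and $v\in V(H)$, then every connected subgraph of $H-v$ contains at most $d-1$ neighbors of $v$.
\item If $H$ is good, then $\abs{E(H)}\le(d-1)\abs{V(H)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The assumptions on $\cP$ give $K_2\in\cP$. A block of an induced subgraph of $H$ is an induced subgraph of a block of $H$, and $\cP$ is block-hereditary.

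(b) Each block of the union is a block of one of the two graphs.

(c) Any two edges from $v$ to the subgraph lie on a common cycle, so all these edges lie in one block.

(d) If $H$ is non-empty, some vertex lies in only one block and hence has degree at most $d-1$. Delete it and use induction.
\qed
\end{proof}

\noindent
We use part (a) without further mention.

\section{Pieces}\label{sec:pieces}

A \emph{piece} of $G$ is a non-empty set $C\subseteq V(G)$ such that $G[C]$ is connected, $\abs{N(C)}\le2$, and $G[N[C]]$ is good. Since $C$ is a component of $G-N(C)$, all pieces can be listed in polynomial time.

\subsection{Reducing Pieces}

The next two rules adapt the component, cut vertex, and bypassing rules of~\cite{BBKM}.

\begin{RULE}[Pendant rule]\label{rule:pendant}
If $C$ is a piece with $\abs{N(C)}\le1$, delete $C$.
\end{RULE}

\begin{RULE}[Chain rule]\label{rule:chain}
Suppose that Rule~\ref{rule:pendant} does not apply. If $C$ is a piece with $N(C)=\{u,w\}$ and $\abs C\ge d$, delete $C$ and join $u$ to $w$ by a path with $d-1$ new internal vertices.
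\end{RULE}

\begin{lemma}\label{lem:safe}
Rules~\ref{rule:pendant} and~\ref{rule:chain} are safe.
\end{lemma}
\begin{proof}
In Rule~\ref{rule:pendant}, every deletion set of $G-C$ is a deletion set of $G$ by Lemma~\ref{lem:basic}(b). Conversely, a deletion set of $G$ restricts to one of $G-C$.

For Rule~\ref{rule:chain}, let $G'$ be the new graph and $C'$ its set of new vertices. We first show that $G[C\cup V(Q)]$ is $2$-connected for every $uw$-path $Q$ in $G-C$. After a vertex of $Q$ is deleted, the rest of $Q$ is still attached to the connected set $C$. After a vertex $z\in C$ is deleted, every component of $G[C]-z$ has a neighbor in $\{u,w\}$, since otherwise Rule~\ref{rule:pendant} would apply to it. This proves $2$-connectivity.

As $G[C\cup V(Q)]$ has more than $d$ vertices, it is not good. In particular, $uw$ is not an edge, because $G[N[C]]$ is good. So $G'[C'\cup\{u,w\}]$ is a path, and is good. Also, $C'$ forms a cycle on more than $d$ vertices with any such $Q$.

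Call $R\subseteq V(G)\setminus C$ \emph{separating} if $G-C-R$ is good and contains no $uw$-path. A separating set is a deletion set of both $G$ and $G'$: each component of $G-C-R$ contains at most one of $u,w$, so Lemma~\ref{lem:basic}(b) lets us attach these components one at a time to what remains of $G[N[C]]$ or of the new path.

Conversely, let $S$ be a deletion set of $G$. If $S$ meets $C$, then $(S\setminus C)\cup\{u\}$ is separating and no larger than $S$. Otherwise $S$ must meet every path $Q$ as above, so $S$ is itself separating. The same holds for $G'$ and $C'$. Thus both instances are \YES-instances exactly when there is a separating set of size at most $k$.
\qed
\end{proof}

Call $G$ \emph{reduced} if neither rule applies. Both rules decrease the number of vertices, so $G$ can be reduced in polynomial time. The next lemma is a marking argument on the block forest, of the kind used in~\cite{BBKM} to find a vertex of large degree. Here it is applied to an arbitrary deletion set, which need not be known to the algorithm.

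\begin{lemma}[Counting lemma]\label{lem:count}
If $G$ is reduced and $S$ is a deletion set of $G$, then
\[
\abs{V(G)\setminus S}\le4d\deg(S)\qquad\text{and}\qquad\abs{E(G)}\le(2d-1)^2\deg(S).
\]
\end{lemma}
\begin{proof}
Let $H:=G-S$, let $A:=N(S)$, and let $T$ be the block forest of $H$. Below, cut vertices are those of $H$. Mark each cut vertex in $A$, and each block that contains a vertex of $A$ that is not a cut vertex. This marks at most $\abs A$ nodes.

A node of degree at most one in $T$ is a block. It is marked, since otherwise Rule~\ref{rule:pendant} would apply to the set of its non-cut vertices. Hence $T$ has at most $\abs A$ leaves, and so at most $\abs A$ nodes of degree at least three. Mark the latter too. Let $Z$ consist of the marked cut vertices and all vertices of marked blocks. Then $\abs Z\le2d\abs A$.

The unmarked nodes have degree two, so they form paths, each joining two marked nodes. Replacing these paths by edges gives a forest on the marked nodes, so there are at most $2\abs A$ paths. Every vertex of $H$ outside $Z$ lies in a block on one of them.

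Consider a path whose blocks are $B_1,\dots,B_t$ in order, with $t\ge1$. Let $u\in V(B_1)$ and $w\in V(B_t)$ be the two cut vertices that lie in only one of these blocks. Each of $u,w$ is marked or lies in a marked block, so $u,w\in Z$. Put $C:=\bigcup_iV(B_i)\setminus\{u,w\}$. If $t=1$, then $\abs C<d$. If $t\ge2$, then $G[C]$ is connected, and $N(C)=\{u,w\}$ because $C$ avoids $A$. So $C$ is a piece, and again $\abs C<d$ because $G$ is reduced. Therefore
\[
\abs{V(H)}\le2d\abs A+2\abs A(d-1)\le4d\deg(S).
\]
By Lemma~\ref{lem:basic}(d), $\abs{E(G)}\le\deg(S)+(d-1)\cdot4d\deg(S)=(2d-1)^2\deg(S)$.
\qed
\end{proof}

\subsection{An FPT Algorithm}

The counting lemma forces every solution to be dense in some initial segment of the vertices, sorted by degree.

\begin{theorem}\label{thm:fpt}
\BPBVD is solvable in time $(44d^2)^kn^{\cO(1)}$.
\end{theorem}
\begin{proof}
Put $c:=8d^2$. Reduce $G$, and answer \YES if it becomes empty. Otherwise list its vertices as $v_1,v_2,\dots$ in order of non-increasing degree. For every $j\in\{1,\dots,k\}$ and every $j$-element subset $J$ of $\{v_i:i\le cj\}$, recurse on $(G-J,d,k-j)$. Answer \YES if some call does, and \NO otherwise.

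A \YES answer is clearly correct. Conversely, let $S$ be a solution for the non-empty reduced graph $G$, with vertices $s_1,\dots,s_m$ in the order of the list. By Rule~\ref{rule:pendant}, $G$ has an edge, so Lemma~\ref{lem:count} gives $\deg(S)>0$ and $2\abs{E(G)}<c\deg(S)$. If every $s_j$ came after position $cj$, we would have
\[
c\deg(S)=\sum_{j=1}^mc\deg(s_j)\le\sum_{j=1}^m\ \sum_{i=c(j-1)+1}^{cj}\deg(v_i)\le2\abs{E(G)},
\]
a contradiction. So for some $j$ the algorithm tries $J=\{s_1,\dots,s_j\}$, and that call answers \YES by induction on $k$.

There are at most $\binom{cj}{j}\le(ec)^j$ sets $J$ of size $j$. By induction on $k$, the total number of calls is at most $(2ec)^k$, since
\[
1+\sum_{j=1}^k(ec)^j(2ec)^{k-j}=1+(2ec)^k-(ec)^k\le(2ec)^k.
\]
The work per call is polynomial, and $2ec<44d^2$.
\qed
\end{proof}

\section{A Polynomial Kernel}\label{sec:kernel}

It remains to prove the second half of Theorem~\ref{thm:main}.

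\begin{theorem}\label{thm:kernel}
\BPBVD has a kernel with at most $16k^2d^3+k$ vertices.
\end{theorem}

In view of Lemma~\ref{lem:count}, it suffices to bring the maximum degree down to $4d^2k$. Fix a vertex $v$ and put $A:=N(\{v\})$. Given $X\subseteq V(G)\setminus\{v\}$ and $y\in A\setminus X$, let $C_y$ be the component of $G-v-X$ that contains $y$, and define
\[
Y:=\{y\in A\setminus X: G[C_y\cup\{v\}]\text{ is good}\}.
\]
We first find a set $X$ for which both $X$ and $A\setminus Y$ are small, unless $v$ belongs to every solution.

\begin{lemma}\label{lem:forest}
In polynomial time we can compute a set $X\subseteq V(G)\setminus\{v\}$ such that, if some solution avoids $v$, then
\[
(d-1)\abs X\le d^2k\qquad\text{and}\qquad\abs{A\setminus Y}\le d^2k+(d-1)k.
\]
\end{lemma}
\begin{proof}
We grow a forest $F$ in $G-v$, starting from the edgeless graph on $A$. At all times, $X$ denotes the set of vertices of degree $d+1$ in $F$. While $G-v-X$ contains a path between two different trees of $F$, add a shortest such path to $F$. This path has no internal vertex in $F$, and its ends are not in $X$. So $F$ remains a forest of maximum degree at most $d+1$ that contains $A$ and has all its leaves in $A$. Each step merges two trees, so there are at most $\abs A$ steps. At the end, each component of $G-v-X$ meets at most one tree of $F$.

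Let $S$ be a solution with $v\notin S$. By Lemma~\ref{lem:basic}(c), each component of $F-S$ contains at most $d-1$ vertices of $A$. Let $F'$ be the union of the trees of $F$ that meet $S$. Every component of $F'-S$ is adjacent in $F$ to a vertex of $S$, so there are at most $(d+1)k$ of them. Thus
\[
\abs{A\cap V(F')}\le k+(d+1)k(d-1)=d^2k.
\]
Every tree outside $F'$ contains at most $d-1$ vertices of $A$, so it has at most $d-1$ leaves and avoids $X$. Hence $X\subseteq V(F')$. A forest with $\abs X$ vertices of degree $d+1$ has at least $(d-1)\abs X$ leaves, which gives the first inequality.

Now let $y\in A\setminus V(F')$. The only tree of $F$ that $C_y$ meets is the one containing $y$, so $\abs{C_y\cap A}\le d-1$. If $C_y$ avoids $S$, then $G[C_y\cup\{v\}]$ is an induced subgraph of $G-S$, so $y\in Y$. At most $k$ components meet $S$. Therefore at most $(d-1)k$ vertices of $A\setminus V(F')$ lie outside $Y$, which gives the second inequality.
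\qed
\end{proof}

Next we show that if $Y$ is much larger than $X$, then some edges at $v$ are irrelevant. The first paragraph of the proof is the usual alternating-path argument behind the expansion lemma~\cite{Tho}.

\begin{lemma}\label{lem:edges}
If $\abs Y>2(d-1)\abs X$, then in polynomial time we can find $a\in Y$ such that deleting all edges between $v$ and $C_a$ is safe.
\end{lemma}
\begin{proof}
Form a bipartite graph with $Y$ on one side and $2(d-1)$ copies of each $x\in X$ on the other, where $y$ is adjacent to the copies of $x$ if $x\in N(C_y)$. Compute a maximum matching, and let $a\in Y$ be unmatched. Let $Y'$ be the set of vertices of $Y$ reachable from $a$ by alternating paths, including $a$. Put
\[
W:=\bigcup_{y\in Y'}C_y\qquad\text{and}\qquad X':=N(W)\setminus\{v\}\subseteq X.
\]
Every copy of a vertex of $X'$ has a neighbor in $Y'$, so it too is reachable from $a$ by an alternating path. As there is no augmenting path, it is matched, and its partner lies in $Y'$. We thus obtain pairwise disjoint sets $Y_x\subseteq Y'\setminus\{a\}$ for $x\in X'$, each of size $2(d-1)$, with $x\in N(C_y)$ for all $y\in Y_x$.

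Let $G'$ be $G$ without the edges between $v$ and $C_a$. Let $H\in\{G,G'\}$, and let $S$ be a deletion set of $H$. We find a common deletion set of $G$ and $G'$ of size at most $\abs S$. If $v\in S$, then $S$ itself will do. Otherwise take
\[
S':=(S\setminus W)\cup X'.
\]
The graph $G-S'-W=G'-S'-W$ is an induced subgraph of $H-S$, so it is good. Both $G[W\cup\{v\}]$ and $G'[W\cup\{v\}]$ are good, by the definition of $Y$ and Lemma~\ref{lem:basic}(b). Since $v$ is the only neighbor of $W$ outside $S'$, Lemma~\ref{lem:basic}(b) shows that $S'$ is a deletion set of both $G$ and $G'$.

To prove $\abs{S'}\le\abs S$, we must show that $\abs{X'\setminus S}\le\abs{S\cap W}$. Call a component $C_y$ with $y\in Y'$ \emph{spoiled} if it meets $S$ or equals $C_a$. At most $\abs{S\cap W}+1$ components are spoiled. Each contains at most $d-1$ vertices of $Y$, by Lemma~\ref{lem:basic}(c) applied to $G[C_y\cup\{v\}]$.

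Let $x\in X'\setminus S$. Together with the unspoiled components $C_y$ with $y\in Y_x$, the vertex $x$ induces a connected subgraph of $H-S-v$, and each such $y$ is adjacent to $v$ in $H$. By Lemma~\ref{lem:basic}(c), there are at most $d-1$ such vertices $y$. So at least $d-1$ vertices of $Y_x$ lie in spoiled components. Counting $a$ as well, we get
\[
(d-1)\abs{X'\setminus S}+1\le(d-1)(\abs{S\cap W}+1),
\]
and hence $\abs{X'\setminus S}\le\abs{S\cap W}$.
\qed
\end{proof}

\begin{RULE}[Degree rule]\label{rule:degree}
If $\deg(v)>4d^2k$, compute $X$ by Lemma~\ref{lem:forest}, and compute the corresponding set $Y$. If $\abs Y>2(d-1)\abs X$, delete the edges given by Lemma~\ref{lem:edges}. Otherwise delete $v$ and decrease $k$ by one.
\end{RULE}

\begin{lemma}
Rule~\ref{rule:degree} is safe.
\end{lemma}
\begin{proof}
The first case is Lemma~\ref{lem:edges}. In the second case every solution contains $v$, since otherwise Lemma~\ref{lem:forest} would give
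\[
\deg(v)=\abs Y+\abs{A\setminus Y}\le2d^2k+d^2k+(d-1)k\le4d^2k.
\]
So deleting $v$ and decreasing $k$ preserves the answer.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:kernel}]
Apply Rules~\ref{rule:pendant}, \ref{rule:chain}, and~\ref{rule:degree} until none applies, and output a fixed \NO-instance if $k$ becomes negative. Each application decreases $\abs{V(G)}$, or preserves it and decreases $\abs{E(G)}$. So the process takes polynomial time, and it never increases $k$.

The final graph is reduced and has maximum degree at most $4d^2k$. If it has a solution $S$, then $\deg(S)\le4d^2k^2$, and Lemma~\ref{lem:count} gives
\[
\abs{V(G)}\le k+4d\cdot4d^2k^2=16k^2d^3+k.
\]
We output the final instance if it satisfies this bound, and a fixed \NO-instance otherwise.
\qed
\end{proof}

Theorems~\ref{thm:fpt} and~\ref{thm:kernel} together prove Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

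\bibitem{BGNR}
Bar-Yehuda, R., Geiger, D., Naor, J., Roth, R.M.: Approximation algorithms for the feedback vertex set problem with applications to constraint satisfaction and Bayesian inference. SIAM J. Comput. 27(4) (1998)

\bibitem{BBG}
Becker, A., Bar-Yehuda, R., Geiger, D.: Randomized algorithms for the loop cutset problem. J. Artif. Intell. Res. 12 (2000)

\bibitem{BBKM}
Bonnet, \'E., Brettell, N., Kwon, O., Marx, D.: Parameterized vertex deletion problems for hereditary graph classes with a block property. arXiv:1603.05945 (2016)

\bibitem{BBKM2}
Bonnet, \'E., Brettell, N., Kwon, O., Marx, D.: Generalized feedback vertex set problems on bounded-treewidth graphs: chordality is the key to single-exponential parameterized algorithms. arXiv:1704.06757 (2017)

\bibitem{BHJ}
Bruhn, H., Heinlein, M., Joos, F.: Frames, $A$-paths and the Erd\H{o}s--P\'osa property. arXiv:1707.02918 (2017)

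\bibitem{Cao}
Cao, Y.: A naive algorithm for feedback vertex set. arXiv:1707.08684 (2017)

\bibitem{ENZ}
Even, G., Naor, J., Zosin, L.: An $8$-approximation algorithm for the subset feedback vertex set problem. SIAM J. Comput. 30(4) (2000)

\bibitem{FLMS}
Fomin, F.V., Lokshtanov, D., Misra, N., Saurabh, S.: Planar $\mathcal F$-deletion: approximation, kernelization and optimal FPT algorithms. In: FOCS 2012. arXiv:1204.4230

\bibitem{FR}
F\"urer, M., Raghavachari, B.: Approximating the minimum-degree Steiner tree to within one of optimal. J. Algorithms 17(3) (1994)

\bibitem{HT}
Hopcroft, J., Tarjan, R.: Algorithm 447: efficient algorithms for graph manipulation. Commun. ACM 16(6) (1973)

\bibitem{Sim}
Simonovits, M.: A new proof and generalizations of a theorem of Erd\H{o}s and P\'osa on graphs without $k+1$ independent circuits. Acta Math. Acad. Sci. Hungar. 18 (1967)

\bibitem{Tho}
Thomass\'e, S.: A $4k^2$ kernel for feedback vertex set. ACM Trans. Algorithms 6(2) (2010)

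\bibitem{Wah}
Wahlstr\"om, M.: Half-integrality, LP-branching and FPT algorithms. In: SODA 2014

\end{thebibliography}

\end{document}
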